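# Softening laws for the collective modes of trapped spinor Bose condensates at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bogoliubov–de Gennes spectrum of a quasi-one-dimensional $F=1$ condensate without expanding in the interaction. The trap is any smooth even convex potential, which includes a harmonic trap with a shallow optical lattice. In the ferromagnetic phase we prove that every magnon frequency obeys $-1<d\ln\omega/d\ln N<0$ at every atom number $N$. Both constants are optimal in this class of traps. The lower bound holds for all five excitation branches of the two phases. For the polar phase in harmonic and nearly harmonic traps, we prove that all spin-wave frequencies decrease with the spin-independent coupling $c_0$ once $c_0/c_2$ exceeds an absolute constant.

## I. Introduction

A spin-1 condensate has a polar and a ferromagnetic phase, and both carry spin excitations as well as density oscillations [1,2]. In a trap these modes are discrete. Trallero-Giner, Santiago-Pérez, Romero-Rochin and Marques [3] calculated them for a cigar-shaped cloud, to second order in the couplings and the lattice depth. Their curves show the frequencies falling as the repulsion grows, except for the center-of-mass mode. The expansion cannot decide whether this trend survives at stronger coupling.

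Other treatments concern limits or individual modes. Thomas–Fermi frequencies are known for density and polar spin waves [1,4], and convergence of the one-dimensional density modes to that limit is analyzed in Ref. [5]. Sum rules describe the crossover of the lowest density modes [6]. Magnons have been observed [7,8], and Ref. [8] explains their low trapped frequency with a Gaussian density ansatz. Recent computed spin spectra appear in Ref. [9]. The gaps studied in Ref. [10] separate nonlinear stationary states and are a different quantity. We know of no earlier result that fixes the sign of the coupling dependence for a whole branch at all couplings.

We use the one-dimensional model of Ref. [3] in units $\hbar=M=\omega_0=1$. Its couplings $c_0$, $c_2$ and $g_2=c_0+c_2$ are proportional to $N$. The positive normalized ground state $\phi$ satisfies
$$
L\phi=0,\qquad L=-\tfrac12\partial_x^2+U+\rho-\mu,\qquad \rho=gn,\quad n=\phi^2. \tag{1}
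$$
Here $g=c_0>0$ in the polar phase ($c_2>0$), and $g=g_2>0$ in the ferromagnetic phase ($c_2<0$).

Throughout, $U$ is smooth, even, convex and nonconstant, with polynomially bounded derivatives. The potential of Ref. [3],
$$
U=\tfrac12x^2-V_0\cos^2\alpha x, \tag{2}
$$
belongs to this class when $2\alpha^2|V_0|\le1$.

Our main result is that the softening of the magnons is an exact law, with sharp limits on its rate. The proof combines a Darboux factorization [11] with a deformation at fixed enclosed mass, related to spectral comparison by transport [12]. Both devices are classical. The new ingredient is that the weights they produce satisfy a maximum principle.

Section II states the results. Section III derives them from exact formulas involving the excitation amplitudes, and Sec. IV concludes. The required inequalities are proved in Appendixes A and B.

## II. Excited states

Write $\langle\,\cdot\,\rangle=\int n\,(\cdot)\,dx$ and $w=-\phi'/\phi$. The operator
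$$
\mathcal L=\phi^{-1}L\phi=-\tfrac12\partial_x^2+w\,\partial_x
$$
satisfies $\langle f\mathcal Lh\rangle=\frac12\langle f'h'\rangle$. The Bogoliubov–de Gennes equations of Refs. [1,3] take one of two forms:
$$
\mathcal Lf=\omega h,\qquad(\mathcal L+\theta\rho)h=\omega f,\qquad\langle fh\rangle=1, \tag{3}
$$
$$
(\mathcal L+\theta\rho)f=\omega f,\qquad\langle f^2\rangle=1. \tag{4}
$$
In Eq. (3), $\phi f$ and $\phi h$ are the difference and the sum of the two Bogoliubov amplitudes.

| Branch | Equation | $\theta$ |
|---|---|---|
| Polar, $m=0$ (density) | (3) | $2$ |
| Polar, $m=\pm1$ (spin wave) | (3) | $2c_2/c_0$ |
| Ferromagnetic, $m=1$ (density) | (3) | $2$ |
| Ferromagnetic, $m=0$ (magnon) | (4) | $0$ |
| Ferromagnetic, $m=-1$ (quadrupolar) | (4) | $2\lvert c_2\rvert/g_2$ |

We order each branch by $k=0,1,2,\dots$. The level $k=0$ has zero frequency except in the quadrupolar branch. Changing $N$ leaves $\theta$ fixed.

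**Theorem 1.** For every nonzero frequency in each of the five branches, $N\omega^{(k)}$ is strictly increasing in $N$.

### A. Polar phase

*1. Homogeneous system.* At wave number $K$ the spin waves obey $\omega^2=\frac12K^2(\frac12K^2+2c_2n)$, which does not contain $c_0$. In a trap, $c_0$ acts on them through the density profile.

*2. Confined modes.* For this phase we also assume
$$
xU''\le\tfrac54U'\qquad(x>0). \tag{5}
$$
The potential (2) satisfies this when $2\alpha^2|V_0|\le1/9$.

**Theorem 2.** Assume (5) and fix $c_2>0$. On the half-line $c_0\ge10^5c_2$, every spin-wave frequency $\omega^{(k)}_{P,\pm1}$ with $k\ge1$ is strictly decreasing in $c_0$, while $c_0\,\omega^{(k)}_{P,\pm1}$ is strictly increasing.

The threshold is independent of $k$ and of the overall interaction strength. Its numerical value comes from crude estimates.

### B. Ferromagnetic phase

*1. Homogeneous system.* The magnon frequency is $K^2/2$ for every coupling, so any dependence on $N$ is again an effect of confinement.

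*2. Confined modes.* Let $\varepsilon_k=\omega^{(k)}_{Fe,0}$.

**Theorem 3.** For every $k\ge1$ and every $g_2>0$,
$$
-1<\frac{d\ln\varepsilon_k}{d\ln N}<0,\qquad -1<\frac{d\varepsilon_k}{d\mu}<0. \tag{6}
$$
Neither constant in the first pair of inequalities can be improved within our class of traps.

Let $\varepsilon_k^0$ and $\mu_0$ denote the ideal-gas values. Integrating (6) gives, for $N<N'$,
$$
\frac N{N'}\,\varepsilon_k(N)<\varepsilon_k(N')<\varepsilon_k(N),\qquad
\varepsilon_k^0-(\mu-\mu_0)<\varepsilon_k<\varepsilon_k^0 .
$$
Thus a frequency known at one atom number bounds that frequency on both sides at every other. In a harmonic trap, $\varepsilon_k<k\omega_0$ at every coupling.

## III. Excitation amplitudes

### A. Exact derivative formulas

A dot denotes $\partial_\mu$ at fixed $x$ along the family of ground states. Define
$$
\gamma=\frac{\dot g}{g},\qquad u=\frac{\dot n}{2n},\qquad y=u',\qquad z=\tfrac12y'+wy,
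$$
$$
\xi=\frac1n\int_x^\infty\dot n\,dt,\qquad\eta=\xi'.
$$
The field $\xi$ is the displacement of a point that encloses a fixed fraction of the atoms, and $\eta$ is the corresponding strain. By definition $2w\xi=\eta+2u$. Appendix A proves
$$
\gamma>0,\qquad\dot\rho-1=-\mathcal Lu,\qquad0<z<1,\qquad\eta<\gamma/2. \tag{7}
$$

Set $\nu=1$ when $N$ is varied, and $\nu=0$ when $g$ is varied at fixed $c_2$. Then $\partial_\mu(\theta\rho)=\theta\rho(2u+\nu\gamma)$. Also $\dot L=\dot\rho-1$, and $\langle(\dot\rho-1)f^2\rangle=-\langle yff'\rangle$ by (7). The Feynman–Hellmann formulas for Eqs. (3) and (4) are therefore
$$
-2\dot\omega=\langle y(ff'+hh')\rangle-\theta\langle\rho(2u+\nu\gamma)h^2\rangle, \tag{8}
$$
$$
-\dot\omega=\langle yff'\rangle-\theta\langle\rho(2u+\nu\gamma)f^2\rangle. \tag{9}
$$
Their integrands have no evident sign, so we transform them using the identity
$$
\langle b\,(f'\mathcal Lh+h'\mathcal Lf)\rangle=\langle(\tfrac12b'+wb)f'h'\rangle. \tag{10}
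$$
It follows from one integration by parts, and we use it with $b=y$ and $b=\xi$.

Let $Tf=uf-\xi f'$. Since $(n\xi)'=-2un$, the operator $T$ is antisymmetric for $\langle\,\cdot\,\rangle$. Equation (10) with $b=\xi$, and a further integration by parts, give
$$
2\langle Tf\,\mathcal Lf\rangle=\langle yff'\rangle-\langle\eta f'^2\rangle,\qquad
2\langle\rho f\,Tf\rangle=-\langle\rho(\eta+2u)f^2\rangle .
$$
Hence, for any $f$,
$$
\langle yff'\rangle-2\theta\langle\rho uf^2\rangle=\langle\eta(f'^2+\theta\rho f^2)\rangle+2\langle Tf\,(\mathcal L+\theta\rho)f\rangle .
$$
For Eq. (4) the last term vanishes by antisymmetry. For Eq. (3), apply the identity to $h$, and to $f$ with $\theta=0$; the two last terms then cancel. Equations (8) and (9) become
$$
-2\dot\omega=\langle\eta(f'^2+h'^2)\rangle+\theta\langle\rho(\eta-\nu\gamma)h^2\rangle, \tag{11}
$$
$$
-\dot\omega=\langle\eta f'^2\rangle+\theta\langle\rho(\eta-\nu\gamma)f^2\rangle. \tag{12}
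$$

### B. Proof of Theorem 1

For Eq. (3) we have
$$
J:=\langle f'^2\rangle=\langle h'^2\rangle+2\theta\langle\rho h^2\rangle=2\omega. \tag{13}
$$
For Eq. (4) we have $\langle f'^2\rangle+2\theta\langle\rho f^2\rangle=2\omega$. Inserting $\eta<\gamma/2$ into (11) and (12) gives $-\dot\omega<\gamma\omega$, for both $\nu=0$ and $\nu=1$. Thus $g\omega$ is strictly increasing. This proves Theorem 1 and the last claim of Theorem 2. ∎

### C. Proof of Theorem 3

For magnons, Eq. (9) reads $\dot\varepsilon_k=-\langle yff'\rangle$. Multiply by $\varepsilon_k$, use $\varepsilon_kf=\mathcal Lf$, and apply (10) with $b=y$. Since $\langle f'^2\rangle=2\varepsilon_k$,
$$
\dot\varepsilon_k=-\frac{\langle zf'^2\rangle}{\langle f'^2\rangle}. \tag{14}
$$
Because $0<z<1$, this lies in $(-1,0)$. Together with $-\dot\varepsilon_k<\gamma\varepsilon_k$, it proves (6).

Equation (14) has a simple meaning. The excited levels of $L$ are the levels of its Darboux partner $L+w'$. The $\mu$-derivative of the partner potential is $-z$, so that potential falls at every point.

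It remains to show optimality. The exponent in (6) tends to $0$ as $g\to0$. For the other constant, take $U=\sqrt{1+x^2}$ and let $m(x)=\int_{-\infty}^xn$. The density is largest at the origin, by Appendix A. The trial functions $\cos(j\pi m)$, $j=0,\dots,k$, then give
$$
\varepsilon_k\le\tfrac12\pi^2k^2n(0)^2 .
$$
Equation (1) at $x=0$ gives $n(0)\le\mu/g$. The chemical potential is at most twice the ground-state energy, so a trial condensate of width $\sqrt g$ gives $\mu\le C\sqrt g$ for $g\ge1$. Hence $g\varepsilon_k$ stays bounded as $g\to\infty$, and the exponent comes arbitrarily close to $-1$. ∎

### D. Proof of Theorem 2

Take $\nu=0$. Multiply Eq. (8) by $\omega$, and use (3) and (10):
$$
-2\omega\dot\omega=\langle zf'h'\rangle+\theta\langle\rho yf'h\rangle-2\theta\omega\langle\rho uh^2\rangle .
$$
Add $a$ times Eq. (11), where $a=1/(5\sup\eta)>0$. With $\zeta=f'-h'$, the result is
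$$
\begin{aligned}
-2(a+\omega)\dot\omega={}&\langle(a\eta+\tfrac12z)(f'^2+h'^2)+a\eta\,\theta\rho h^2\rangle\\
&-\tfrac12\langle z\zeta^2\rangle+\theta\langle\rho yf'h\rangle-2\theta\omega\langle\rho uh^2\rangle .
\end{aligned} \tag{15}
$$
The appendixes prove the pointwise bounds
$$
a\eta+\tfrac12z\ge\tfrac3{40},\qquad a\eta\ge-\tfrac1{12},\qquad\rho y^2\le\tfrac43,\qquad\rho u<1, \tag{16}
$$
and, for $\theta\le1/24$, the estimate
$$
\tfrac12\langle z\zeta^2\rangle\le2\sqrt{6\theta}\,J. \tag{17}
$$

By (13), $\theta\langle\rho h^2\rangle\le J/2$. The first line of (15) is therefore at least $(\frac3{40}-\frac1{24})J=J/30$. The Cauchy–Schwarz inequality gives
$$
\theta|\langle\rho yf'h\rangle|\le\sqrt{2\theta/3}\,J .
$$
Finally, $2\omega\langle h^2\rangle=\langle f'h'\rangle\le J$, so the last term of (15) is at least $-\theta J$. Altogether,
$$
-2(a+\omega)\dot\omega\ge\left(\tfrac1{30}-5.72\sqrt\theta-\theta\right)J .
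$$
The right side is positive for $\theta=2c_2/c_0\le2\times10^{-5}$. ∎

## IV. Conclusion

The softening of the ferromagnetic magnons, found perturbatively in Ref. [3], holds for every mode, every coupling and every even convex trap in our class. The frequencies always fall with $N$, and always more slowly than $1/N$. The second restriction applies to all five branches. Polar spin waves also soften as $c_0$ grows, with a threshold on $c_0/c_2$ that is uniform in the mode number.

Several cases remain open. The polar theorem varies $c_0$ at fixed $c_2$, and its constant does not reach sodium, where $c_2/c_0$ is a few percent. For the density and quadrupolar branches we have proved only the one-sided law of Theorem 1. Lattices deep enough to destroy convexity are not covered.

## Appendix A: Response of the ground state

**Regularity.** We use standard facts about Eq. (1) and analytic perturbation theory [13,14]. The ground state is unique, even and of Schwartz class. It depends analytically on $g$, because $L+2\rho$ is positive and invertible.

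Equation (3) is equivalent to a self-adjoint pencil, $L\psi=\omega^2(L+\theta\rho)^{-1}\psi$ with $\psi=\phi f$. Its ordered eigenvalues are continuous and piecewise analytic, which suffices to integrate the inequalities above. The eigenvalues of Eq. (4) are simple and analytic.

Put $p=w'$ and $\sigma=p+\rho$. Equation (1) is equivalent to
$$
w^2-p=2(U+\rho-\mu),\qquad\rho'=-2w\rho. \tag{A1}
$$
The function $w$ is polynomially bounded, since otherwise this Riccati equation would blow up at finite $x$. The same then holds for all its derivatives.

The amplitudes, $u$, $\xi=(\mathcal L^{-1}u)'$ and their derivatives become Schwartz functions when multiplied by $\phi$. The bounds below also make $y,u,\xi,\eta$ polynomially bounded. Hence no integration by parts in this paper leaves a boundary term.

**Maximum principle.** Let $c>0$ be continuous, and let $F$ be smooth with $\langle F^2\rangle<\infty$. If $(\mathcal L+c)F\ge0$, then $F\ge0$. To see this, test against the negative part of $F$ times the square of a cutoff, and remove the cutoff. By the strong maximum principle, $F>0$ unless $F\equiv0$. The same holds on $x>0$ if $F(0)=0$.

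**Positivity of $\sigma$ and $p$.** Differentiating (A1) gives
$$
\sigma'=2w\sigma-2U',\qquad\text{so}\qquad n\sigma=2\int_x^\infty U'n\,dt>0. \tag{A2}
$$
Differentiating $p'=2w(\sigma+\rho)-2U'$ gives
$$
(\mathcal L+\sigma+\rho)p=U''+4w^2\rho .
$$
Thus $p>0$, and $w>0$ for $x>0$. This is the Gross–Pitaevskii analogue of the log-concavity theorem of Ref. [15].

**Positivity of $\gamma$ and $y$.** Let $v=\dot\rho/(2\rho)=u+\gamma/2$. The $\mu$-derivative of the equation for $\sqrt\rho$ is
$$
(\mathcal L+2\rho)v=1. \tag{A3}
$$
Hence $v>0$, $\gamma=2\langle v\rangle>0$, and $\dot\rho-1=-\mathcal Lu$. The $x$-derivative of (A3) is
$$
(\mathcal L+p+2\rho)y=4w\rho v .
$$
Since $y$ is odd, $y>0$ for $x>0$. Using $\dot w=-y$, the definition of $z$ and (A3), we find
$$
y'=2z-2wy,\qquad\dot\rho=1+z-2wy,\qquad\dot\sigma=\dot\rho-y'=1-z. \tag{A4}
$$

**Bounds on $z$.** The $\mu$-derivative of the first equation in (A2) is
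$$
z'=2\sigma y-2w(1-z). \tag{A5}
$$
Differentiate this in $x$ and eliminate $\sigma'$ and $y'$ by (A2) and (A4):
$$
z''=2wz'+(2p+4\sigma)z-2p-4U'y .
$$
Equivalently,
$$
\mathcal Mz=p+2U'y,\qquad\mathcal M:=\mathcal L+3p+2\rho. \tag{A6}
$$
The source is positive, so $z>0$. Integrating (A5) gives $n(1-z)=2\int_x^\infty n\sigma y\,dt>0$, so $z<1$.

Since $\dot\rho=2\rho v>0$, Eq. (A4) now yields $wy<1$ and $\dot\rho<2$. In particular $\rho u<\rho v<1$.

**Bound on $\eta$.** The function $u$ increases with $|x|$ and has zero mean, so $\xi>0$ for $x>0$. Differentiating $\eta=2w\xi-2u$ twice gives
$$
(\mathcal L+2p)\eta=y'-p'\xi .
$$
Substitute $y'=2\rho v-\dot\sigma$, $p'=2w(\sigma+\rho)-2U'$ and $2w\xi=\eta+2u$. The result is
$$
\mathcal M\eta=\gamma\rho-R,\qquad R=\dot\sigma+2u\sigma-2U'\xi. \tag{A7}
$$
By (A2), $\dot n=-(n\xi)'$ and an integration by parts,
$$
nR=\partial_\mu(n\sigma)-2U'n\xi=2\int_x^\infty U''n\xi\,dt\ge0. \tag{A8}
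$$
Therefore $\mathcal M(\gamma/2-\eta)=\frac32\gamma p+R>0$, and $\eta<\gamma/2$. This completes the proof of (7).

## Appendix B: Estimates for the polar amplitudes

By parity it suffices to prove the pointwise bounds for $x>0$.

**1. Lower bounds on the strain.** Let $\eta_*=\sup\eta$, so that $0<\eta_*\le\gamma/2$ and $\xi\le\eta_*x$. Equations (5), (A2) and (A8) give $R\le\frac54\eta_*\sigma$. With $a=1/(5\eta_*)$, Eqs. (A6) and (A7) then give
$$
\mathcal M(a\eta)\ge\tfrac3{20}\rho-\tfrac14p,\qquad
\mathcal M(a\eta+\tfrac12z)\ge\tfrac3{20}\rho+\tfrac14p .
$$
Since $\mathcal M1=3p+2\rho$, the maximum principle yields the first two bounds in (16).

**2. Bounds on $y$.** Let $\Phi=\sigma y^2-z^2$. Equations (A2), (A4) and (A5) give
$$
\Phi'=4wz(1-z)-2(w\sigma+U')y^2\le2w(2z-3z^2-\Phi)\le2w(\tfrac13-\Phi).
$$
As $\Phi(0)<0$, we have $\Phi\le1/3$. Hence $\rho y^2\le\sigma y^2\le4/3$, which completes (16).

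Next put $X=U'/\sigma$ and $\delta=X-w$. Then $\sigma'=-2\sigma\delta$, and wherever $\delta>0$,
$$
\delta'=U''/\sigma+2X\delta-p\ge2\delta^2-\sigma .
$$
If $\delta>\sqrt{\sigma/2}$ at some point, then $\sigma$ decreases from there on and $\delta$ blows up at finite $x$. This is impossible, so
$$
X\le w+\sqrt{\sigma/2},\qquad U'y\le\sigma\left(1+\sqrt{2/3}\right)<2\sigma. \tag{B1}
$$
The first inequality also shows that $1/\sigma$ is polynomially bounded.

**3. An upper barrier for $z$.** Let $s=p/\sigma\in(0,1)$. From $(1-s)'=-(1-s)(4w-2X)$ and $X'=U''/\sigma+2X(X-w)$, we obtain
$$
\begin{aligned}
\mathcal Ms&=3\sigma s^2+(1-s)\left[U''/\sigma+X^2+3(2w-X)^2\right]\\
&\ge3\sigma s^2+(1-s)X^2 .
\end{aligned}
$$
Fix $0<\tau\le1/2$. The source in (A6) is bounded in three steps:

- Everywhere, $p\le\tau\sigma/2+\sigma s^2/(2\tau)$.
- Where $s\le1/2$, we have $2U'y\le\tau\sigma+\sigma y^2X^2/\tau\le\tau\sigma+8(1-s)X^2/(3\tau)$.
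- Where $s>1/2$, Eq. (B1) gives $2U'y\le16\sigma s^2$.

Since $\mathcal M1\ge2\sigma$, these bounds imply $\mathcal Mz\le\mathcal M(\tau+3s/\tau)$. Thus
$$
z\le\tau+3s/\tau. \tag{B2}
$$

**4. The smaller Bogoliubov amplitude.** By Eq. (3), $Y=f-h$ satisfies
$$
(\mathcal L+\omega)Y=\theta\rho h,\qquad Y'=\zeta .
$$
Let $\chi=\zeta/\sigma$, and let $D^*=2w-\partial_x$ be the adjoint of $\partial_x$ for $\langle\,\cdot\,\rangle$. Then $\mathcal LY=\frac12D^*(\sigma\chi)$. Integration by parts and (A2) give
$$
\mathcal A:=\langle D^*\chi\;D^*(\sigma\chi)\rangle=\langle\sigma\chi'^2+(p\sigma+U'')\chi^2\rangle,
$$
$$
\langle\rho(D^*\chi)^2\rangle=\langle\rho\chi'^2+(2p-4w^2)\rho\chi^2\rangle\le2\mathcal A .
$$
Test the equation for $Y$ against $D^*\chi$. The frequency term equals $\omega\langle\sigma\chi^2\rangle\ge0$, so
$$
\tfrac12\mathcal A\le\theta\langle\rho h^2\rangle^{1/2}(2\mathcal A)^{1/2}.
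$$
Consequently
$$
\langle s\zeta^2\rangle\le\mathcal A\le8\theta^2\langle\rho h^2\rangle\le4\theta J .
$$
Moreover $\langle\zeta^2\rangle\le2J$, because $\langle f'h'\rangle=2\omega\langle h^2\rangle>0$. Equation (B2) now gives
$$
\tfrac12\langle z\zeta^2\rangle\le(\tau+6\theta/\tau)J .
$$
Choosing $\tau=\sqrt{6\theta}$ proves (17).

## References

1. T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998).
2. T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998).
3. C. Trallero-Giner, D. G. Santiago-Pérez, V. Romero-Rochin and G. E. Marques, arXiv:1608.01020.
4. S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).
5. C. Gallo and D. Pelinovsky, arXiv:0806.3516.
6. C. Menotti and S. Stringari, Phys. Rev. A **66**, 043610 (2002).
7. G. E. Marti *et al.*, Phys. Rev. Lett. **113**, 155302 (2014).
8. S. Lepoutre *et al.*, arXiv:1804.10254.
9. W. Wills, D. Blume and Q. Guan, arXiv:2604.16732.
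10. W. Bao and X. Ruan, arXiv:1512.07123.
11. M. M. Crum, Quart. J. Math. **6**, 121 (1955).
12. E. Milman, J. Spectr. Theory **8**, 669 (2018).
13. E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).
14. T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. VII.
15. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
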